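\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Rigidity of Closed Ambient Obstruction Solitons]{A Short Proof of the Rigidity of Closed Ambient Obstruction Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Poddar, Sharma, and Wylie proved that a closed ambient obstruction soliton has vanishing obstruction tensor, constant scalar curvature, and a Killing soliton field, and that the first conclusion persists for extended solitons. We obtain all of these conclusions from one integration by parts, by pairing the soliton equation with the obstruction tensor, the metric, and the Einstein tensor. The proof uses neither Yano's formula for conformal fields nor the Bourguignon--Ezin theorem, and it treats all dimensions at once, without a maximum principle.
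\end{abstract}
\maketitle

\section{Introduction}

In each even dimension $n\geq 4$, Fefferman and Graham \cite{FG} associate to a metric a symmetric $2$-tensor $\calO$, the ambient obstruction tensor, which is the Bach tensor when $n=4$. Bahuaud and Helliwell \cite{BH1, BH2} used it to define the ambient obstruction flow. A soliton of this flow is a Riemannian manifold $(M,g)$ with a vector field $X$ such that
\begin{equation}\label{eqn:soliton}
\frac12\Lie_X g=\frac12\Big[\calO+c_n(-1)^{\frac n2}\big(\Delta^{\frac n2-1}S\big)g\Big]+\lambda g .
\end{equation}
Here $S$ is the scalar curvature, $\lambda$ is a real number, and $c_n$ is a positive dimensional constant whose value will not matter. Following \cite{GPSW}, we call $(M,g,X)$ an {\bf extended ambient obstruction soliton} if, more generally, there is a function $\varphi$ with
\[
\frac12\Lie_X g=\frac12\calO+\varphi g .
\]

Griffin \cite[Theorem 1.2]{Griffin}, building on Ho's work in dimension four \cite{Ho}, showed that $\calO=0$ on a closed soliton whose scalar curvature is assumed constant. Griffin, Poddar, Sharma, and Wylie removed that assumption and turned it into a conclusion. The purpose of this note is to simplify the proof of their main result, which has the following two parts \cite[Theorems 1.1 and 1.3]{GPSW}.

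\begin{theorem}\label{Thm:extended}
If $(M,g,X)$ is an extended ambient obstruction soliton and $M$ is closed, then $\calO=0$.
\end{theorem}

\begin{theorem}\label{Thm:soliton}
If $(M,g,X)$ is an ambient obstruction soliton and $M$ is closed, then $\calO=0$, $\lambda=0$, $S$ is constant, and $X$ is a Killing field.
\end{theorem}

The only earlier proof we know is the one in \cite{GPSW}. It derives Theorem \ref{Thm:extended} from integral formulas for the extended solitons of an arbitrary flow. The field $X$ is then conformal, and two results on conformal fields are quoted: Yano's formula \cite{Yano} and the Bourguignon--Ezin theorem \cite{BE}, which state respectively that
\[
\Lie_X S=-2\varphi S-2(n-1)\Delta\varphi
\qquad\text{and}\qquad
\int_M \Lie_X S\,dvol_g=0 .
\]
Together they give $\int_M\varphi S\,dvol_g=0$. The proof then divides into the cases $n\equiv 0$ and $n\equiv 2 \pmod 4$, and each is finished with Hopf's lemma.

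Our observation is that there is no need to differentiate $S$ along $X$. The integration by parts that gives $\calO=0$ also gives $\int_M\varphi S\,dvol_g=0$ outright, when it is applied to the Einstein tensor. Thus the contracted Bianchi identity replaces both quoted results, and no formula for the conformal variation of curvature is needed. We then write $-\Delta$ as the square of $d+d^*$. This makes the last integral a multiple of a squared norm in every dimension, and removes the two cases and Hopf's lemma.

\begin{remark}
The tools are classical, and only the shorter route through them is claimed here. The orthogonality of $\Lie_X g$ to divergence free tensors is the elementary part of the Berger--Ebin decomposition \cite{BergerEbin}. It is applied to solitons in \cite[Lemmas 3.5 and 3.6]{Griffin}, and our proof of Theorem \ref{Thm:extended} is the first computation in the proof of \cite[Theorem 3.1]{GPSW}, cut down to the case required. The use of the Bianchi identity, or of the Einstein tensor, to obtain identities of Kazdan--Warner type appears in Schoen \cite[Proposition 1.4]{Schoen} and Gover--\O rsted \cite[Theorem 2.7 and Section 3.1]{GO}. A related computation proves the generalized Bourguignon--Ezin identity in \cite[Theorem 3.5]{GPSW}.
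\end{remark}

Section 2 records the standard facts that we use. Section 3 contains the proof, followed by two remarks on its scope.

\section{Background}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n$, not necessarily orientable, and all data are smooth. We write $\langle\cdot,\cdot\rangle$ for the pointwise inner product, $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\Delta=\Div\nabla$.

As in \cite{GPSW}, the only properties of the ambient obstruction tensor that enter are
\begin{equation}\label{eqn:O}
\tr\calO=0,\qquad \Div\calO=0 .
\end{equation}
They hold for every metric in even dimension $n\geq4$ \cite[Theorem 2.1(2)]{GH}. The Einstein tensor $G=\Ric-\frac12Sg$ satisfies
\begin{equation}\label{eqn:G}
\tr G=\Big(1-\frac n2\Big)S,\qquad \Div G=0,
\end{equation}
the second equation being the contracted Bianchi identity $\Div\Ric=\frac12dS$.

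Finally, let $D=d+d^*$ act on differential forms, where $d^*$ is the formal adjoint of $d$. By definition $(D\alpha,\beta)=(\alpha,D\beta)$, and for a function $u$ we have $Du=du$ and $D^2u=d^*du=-\Delta u$.

\section{Proof of main theorems}

It costs nothing to replace $\calO$ by any tensor with the properties \eqref{eqn:O}, or to allow any positive power of the Laplacian.

\begin{theorem}\label{Thm:q}
Let $(M,g)$ be closed and connected, of dimension $n\geq3$. Let $q$ be a trace free, divergence free, symmetric $2$-tensor, and suppose that
\[
\frac12\Lie_X g=\frac12q+\varphi g
\]
for a vector field $X$ and a function $\varphi$.
\begin{enumerate}
\item Then $q=0$.
\item If moreover $\varphi=\lambda+c(-\Delta)^kS$ for constants $\lambda$ and $c\neq0$ and an integer $k\geq1$, then $\lambda=0$, $S$ is constant, and $X$ is Killing.
\end{enumerate}
\end{theorem}

By \eqref{eqn:O} we may take $q=\calO$, and part (1) is then Theorem \ref{Thm:extended}. Equation \eqref{eqn:soliton} is the case $k=\frac n2-1$, $c=-\frac12c_n$, so parts (1) and (2) give Theorem \ref{Thm:soliton}.

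\begin{proof}[Proof of Theorem \ref{Thm:q}]
If $T$ is a divergence free symmetric $2$-tensor, then $\nabla^i(T_{ij}X^j)=T_{ij}\nabla^iX^j=\frac12\langle T,\Lie_Xg\rangle$. The divergence theorem therefore gives
\begin{equation}\label{eqn:pair}
\int_M\big(\langle T,q\rangle+2\varphi\tr T\big)\,dvol_g=0 .
\end{equation}
Taking $T=q$ gives $\|q\|^2=0$, which proves (1).

Now take $T=g$ and $T=G$. Since $q=0$ and $n\neq2$, we get from \eqref{eqn:G} and \eqref{eqn:pair} that
\[
(\varphi,1)=0,\qquad(\varphi,S)=0 .
\]
In the situation of (2), the first equation says $\lambda=0$, because a Laplacian has integral zero. The second then reads
\[
0=c\,(D^{2k}S,S)=c\,\|D^kS\|^2,
\]
so $D^kS=0$. Whenever $D^{j+1}S=0$ with $j\geq1$, we also have
\[
\|D^jS\|^2=(D^{j+1}S,D^{j-1}S)=0 .
\]
Hence $dS=DS=0$. So $S$ is constant, $\varphi=0$, and $\Lie_Xg=0$.
\end{proof}

\begin{remark}
Part (1) also covers the flows considered in \cite[Remark 1.2]{GPSW}, for which one assumes only that the trace free part $\mathring q$ of $q$ is divergence free. Indeed, replacing $q$ by $\mathring q$ and $\varphi$ by $\varphi+\frac1{2n}\tr q$ leaves the soliton equation unchanged, so $\mathring q=0$ and $X$ is conformal.
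\end{remark}

\begin{remark}
Let $u$ be the restriction of a nonzero linear function to the unit sphere $S^n$, so that $\Hess u=-ug$ and $\Delta u=-nu$. The field $X=\nabla u$ is not Killing, yet it satisfies the equation of Theorem \ref{Thm:q} with
\[
q=0,\qquad \varphi=-u=-n^{-k}(-\Delta)^ku .
\]
Thus part (2) fails if $S$ is replaced by an arbitrary function, and every proof must use some property special to the scalar curvature. In ours that property is \eqref{eqn:G}.

Since $\calO=0$ for Einstein metrics \cite[Theorem 2.1(4)]{GH}, the same example shows that the field in Theorem \ref{Thm:extended} need not be Killing. Accordingly, in the trace free case of \cite[Corollary 3.2(3)]{GPSW}, ``Killing'' should read ``conformal''. This does not affect the main theorems of that paper.
\end{remark}

\end{document}
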